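\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\Sg{{\Sigma_g}}
\def\lra{\longrightarrow}
\def\al{\alpha}
\def\mm{{\mathbf m}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\newcommand\Symp{\operatorname{Symp}}
\newcommand\Bun{\operatorname{Bun}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Res{\operatorname{Res}}

\begin{document}
\title[Higher characteristic classes of foliated surface bundles]
{Higher characteristic classes of area-preserving foliated surface bundles}
\author{Claude}
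\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the powers of the transverse symplectic class, we define
characteristic classes in every even degree for foliated $\Sg$-bundles with
area-preserving holonomy. The first of them is the class $\tilde\al$ of
Kotschick and Morita. We prove that the monomials in these classes and in
$e_1$ are jointly surjective on integral homology, in an explicit range of
genera which goes beyond the stable range. This enlarges both the target and
the range of the Kotschick--Morita theorem. We also prove that the $k$-th
power of $\tilde\al$ is non-zero for every $g\geq 2$, and that it is
surjective if and only if $g\geq 2k$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The subject of this paper is the homology of the group of area-preserving
diffeomorphisms of a surface, made discrete. We construct indecomposable
characteristic classes in all even degrees, and we investigate how large the
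genus has to be for products of such classes to be independent.

Let $\Sg$ be a closed oriented surface of genus $g\geq2$ with an area form of
total area $2g-2$, and let $\Symp^\delta\Sg$ be its symplectomorphism group
with the discrete topology. Symmetric powers and tensor products are always
taken over $\bQ$. From their extension of the flux homomorphism~\cite{KM05},
Kotschick and Morita obtained a class
$\tilde\al\in H^2(\Symp^\delta\Sg;S^2\bR)$, with cup powers
$\tilde\al^{(k)}\in H^{2k}(\Symp^\delta\Sg;S^k(S^2\bR))$. Let $e_i$ denote the
Mumford--Morita--Miller classes. The main result of~\cite{KM07}, Theorem~4
there, says that the products $e_1^{k-j}\tilde\al^{(j)}$ give a surjection
\begin{equation}\label{eq:KM}
H_{2k}(\Symp^\delta\Sg;\bZ)\lra
\bZ\oplus S^2\bR\oplus\cdots\oplus S^k(S^2\bR)\qquad (g\geq 3k)\ .
\end{equation}

Homological stability for these groups was studied in low degrees by
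Bowden~\cite{Bowden}, and was proved in general by Nariman~\cite{Nariman}.
Building on work of McDuff~\cite{McDuff82}, Nariman also identified the stable
homology with that of an infinite loop space, and gave a second proof of the
rational form of~\eqref{eq:KM}, again for $g\geq3k$. This is the range in
which his stabilization maps are surjective on $H_{2k}$. All the classes
in~\eqref{eq:KM} are products of classes of degree two.

We extend~\eqref{eq:KM} in two directions. First, $\tilde\al$ is, up to sign,
the first member of a sequence of classes
$$
\beta_n\in H^{2n}(\Symp^\delta\Sg;S^{n+1}\bR)\qquad(n=1,2,\ldots)\ ,
$$
which are discontinuous invariants in the sense of Morita~\cite{Morita85}. We
prove surjectivity for all monomials in $e_1,\beta_1,\beta_2,\ldots$ at once.
For $g\geq3k$ this replaces the $k+1$ summands in~\eqref{eq:KM} by
$p(0)+p(1)+\cdots+p(k)$ summands, where $p$ is the partition function. Second,
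our cycles exist outside the stable range: a factor $\beta_n$ requires only
genus $n+1$. For the powers of $\tilde\al$ the resulting bound is $g\geq2k$,
and we prove a vanishing theorem which shows that this bound is exact.

Like Nariman, we use McDuff's theorem to replace foliated bundles by bundles
with Haefliger structures. The new point is the construction of these
structures. They come from affine actions of $SL_2(\bZ[\frac16])$, and are
placed on surface bundles over tori of the kind used by Church and
Farb~\cite{CF} for the Torelli group. The vanishing theorem combines Bott's
theorem with a relation of Morita~\cite{Morita89}, which we integrate over
fiber products following Randal-Williams~\cite{RW}.

Section~\ref{s:main} contains the definitions and the statements. In
Section~\ref{s:affine} we construct the Haefliger structures, and in
Section~\ref{s:open} we turn them into homology classes for surfaces with
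boundary. Section~\ref{s:rel} derives relations between characteristic
classes, and does not depend on the two sections before it. The main results
are proved in Section~\ref{s:proofs}. In Section~\ref{s:misc} we discuss what
remains open. Some facts about $SL_2(\bZ[\frac16])$ are proved in an appendix.

\section{Statement of the main results}\label{s:main}

Let $\pi\colon E\to B\Symp^\delta\Sg$ be the universal foliated $\Sg$-bundle.
Let $e$ be the Euler class of its vertical tangent bundle, and
$v\in H^2(E;\bR)$ the transverse symplectic class. Thus $e_i=\pi_*(e^{i+1})$,
and $u=e+v$ restricts to zero on the fiber. As in~\cite{KM07}, we write
$\hat a$ for a real number $a$ regarded as an element of $S^1\bR$. Likewise,
$u$ gives a class
$$
\hat u=\hat1\,e+\hat v\in H^2(E;S^1\bR)\ ,
$$
whose powers are formed in the symmetric algebra of $\bR$.

\begin{definition}
For $n\geq1$ we set
$\beta_n=\pi_*(\hat u^{n+1})\in H^{2n}(\Symp^\delta\Sg;S^{n+1}\bR)$.
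\end{definition}

The image of $u$ in $H^1(\Symp^\delta\Sg;H^1(\Sg;\bR))$ is, up to sign, the
class of the extended flux homomorphism~\cite{KM05}. By multiplicativity of
the Serre spectral sequence, $\pm\beta_1$ is the square of this class with
respect to the cup product
$$
H^1(\Sg;S^1\bR)\otimes H^1(\Sg;S^1\bR)\lra H^2(\Sg;S^2\bR)=S^2\bR\ .
$$
This is the discontinuous intersection pairing of~\cite{KM07}, so that
$\beta_1=\pm\tilde\al$. The image of $\tilde\al$ under multiplication
$S^2\bR\to\bR$ is denoted by $\al$. With $v_1=\pi_*(ev)$ one has Kawazumi's
formula $\al=-e_1-2v_1$, see~\cite[Section~7]{KM07}.

\begin{definition}
Let $D_n\subset S^n\bR$ be the subspace spanned by the determinants
$$
\det\bigl(\widehat{a_ib_j}\bigr)_{1\leq i,j\leq n}\qquad(a_i,b_j\in\bR)\ ,
$$
and let $W_n=D_{n+1}+\hat1\,D_n\subset S^{n+1}\bR$.
\end{definition}

A rational multiple of such a determinant is again one, so every element of
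$D_n$ is a finite sum of them.

\begin{lemma}\label{lem:W}
We have $W_1=S^2\bR$ and $W_n\cong D_{n+1}\oplus D_n$. Each $D_n$ has the
dimension of the continuum.
\end{lemma}
\begin{proof}
The first claim holds because $D_1=S^1\bR$ and
$\hat1\,\widehat{ab}-\hat a\hat b\in D_2$. For the second, consider
\begin{equation}\label{eq:contr}
\partial\colon S^n\bR\lra\bR\otimes S^{n-2}\bR\ ,\qquad
\hat r_1\cdots\hat r_n\longmapsto
\sum_{i<j}r_ir_j\otimes\prod_{l\neq i,j}\hat r_l\ .
\end{equation}
By Laplace expansion $\partial D_n=0$, since the $2\times2$ minors of the real
matrix $(a_ib_j)$ vanish. If $f\in S^n\bR$ and $\partial f=0$, then the product
map $\bR\otimes S^{n-1}\bR\to S^n\bR$ sends $\partial(\hat1f)$ to $nf$. Hence
$D_{n+1}\cap\hat1D_n=0$. Finally, disjoint sets of $2n$ elements of a
transcendence basis of $\bR$ give generic determinants in disjoint sets of
variables, and these are linearly independent.
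\end{proof}

We shall see that every element of $W_n$ is a value of $\beta_n$ once
$g\geq n+1$. To state the result for products, fix $\bQ$-linear retractions
$S^{n+1}\bR\to W_n$. Any choice will do, and for $n=1$ there is no choice to
make. For a finite sequence $\mm=(m_0,m_1,\ldots)$ of non-negative integers put
$$
k(\mm)=m_0+\sum_{n\geq1}n\,m_n\ ,\qquad
g(\mm)=3m_0+\sum_{n\geq1}(n+1)\,m_n\ .
$$
After applying the retractions, the monomial
$\beta_\mm=e_1^{m_0}\beta_1^{m_1}\beta_2^{m_2}\cdots$ is a class of degree
$2k(\mm)$ with values in
$$
W_\mm=\bigotimes_{n\geq1}S^{m_n}(W_n)\ .
$$
For $\mm=(k,0,0,\ldots)$ we instead let $W_\mm\subset\bZ$ be the group of
values of $e_1^k$. It is infinite cyclic for $g\geq3k$, and it is the summand
$\bZ$ in~\eqref{eq:KM}.

\begin{theorem}\label{th:main}
For all $g\geq2$ and $k\geq1$, the classes $\beta_\mm$ induce a surjective
homomorphism
$$
H_{2k}(\Symp^\delta\Sg;\bZ)\lra
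\bigoplus_{k(\mm)=k,\ g(\mm)\leq g}W_\mm\ .
$$
\end{theorem}

If $g\geq3k$, then the condition $g(\mm)\leq g$ always holds, and projection
to the summands with $m_2=m_3=\cdots=0$ gives~\eqref{eq:KM}. As an example,
for $k=2$ the target is
$$
W_2\ \oplus\ S^2(S^2\bR)\ \oplus\ S^2\bR\ \oplus\ \bZ\ ,
$$
and the four summands are present from genus $3$, $4$, $5$ and $6$ on. The
map~\eqref{eq:KM} gives the last three for $g\geq6$.

Our second result determines the exact range for the powers of $\tilde\al$.

\begin{theorem}\label{th:sharp}
For $g\geq2$ and $k\geq1$ the following are equivalent:
\begin{enumerate}
\item[(a)] $g\geq2k$;
\item[(b)] $\tilde\al^{(k)}\colon H_{2k}(\Symp^\delta\Sg;\bZ)\to S^k(S^2\bR)$
is surjective;
\item[(c)] $\al^k\neq0$ in $H^{2k}(\Symp^\delta\Sg;\bR)$.
\end{enumerate}
Moreover, the subalgebra of $H^*(\Symp^\delta\Sg;\bR)$ generated by $\al$ and
all the $e_i$ vanishes in degrees greater than $g$.
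\end{theorem}

The essential part is the vanishing. That (a) implies (b) could also be
deduced from the genus two case of~\cite[Theorem~13]{KM07}.

Although $\al$ is nilpotent, its refinement $\tilde\al$ is not.

\begin{theorem}\label{th:all}
For all $g\geq2$ and $k\geq1$, the image of $H_{2k}(\Symp^\delta\Sg;\bZ)$ under
$\tilde\al^{(k)}$ contains every determinant
$$
\det\bigl(\hat a_i\hat b_j\bigr)_{1\leq i,j\leq k}\in S^k(S^2\bR)
\qquad(a_i,b_j\in\bR)\ .
$$
In particular $\tilde\al^{(k)}\neq0$, and $H_{2k}(\Symp^\delta\Sg;\bQ)$ has the
dimension of the continuum.
\end{theorem}

\section{The transverse symplectic class for affine holonomy}\label{s:affine}

Let $X$ be the classifying space of the Haefliger groupoid of germs of
area-preserving diffeomorphisms of $\bR^2$. It carries a normal bundle $\nu$
with Euler class $e$, and a transverse symplectic class $v\in H^2(X;\bR)$.
These pull back to the classes of the same names on any foliated bundle. The
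homotopy fiber $\overline X$ of $\nu\colon X\to BSL_2(\bR)$ is simply
connected, and $v\colon\pi_2\overline X\to\bR$ is an isomorphism;
see~\cite{McDuff81} and~\cite[Section~2.2]{Nariman}. In particular $X$ is
simply connected.

Let $\sigma$ be the generator of $H^2(S^2;\bZ)$. We write $x_i$ and $y_j$ for
the standard one-dimensional classes of the two factors of $T^m\times T^m$.
The aim of this section is the following result.

\begin{proposition}\label{prop:F}
For any real numbers $a_1,\ldots,a_m,b_1,\ldots,b_m$ there is a map
$F\colon S^2\times T^m\times T^m\to X$, constant on
$\{*\}\times\{0\}\times T^m$, such that
$$
F^*e=\sigma\ ,\qquad F^*v=\sum_{i,j}a_ib_j\,x_iy_j\ .
$$
\end{proposition}

For such a map we have $F^*\hat v^{m+1}=0$ and
\begin{equation}\label{eq:det}
F^*\hat v^m=\pm\,m!\,\det\bigl(\widehat{a_ib_j}\bigr)\,
x_1\cdots x_m\,y_1\cdots y_m\ .
\end{equation}

Without the factor $S^2$, translations of the plane would give the required
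class $v$. The difficulty is to combine them with a non-zero Euler class. For
this we use the group $\Pi=SL_2(\bZ[\frac16])$ and its representations
$V_j=S^j(\bQ^2)$. The next proposition is proved in the appendix.

\begin{proposition}\label{prop:Pi}
The group $\Pi$ is perfect, and the Euler class of $\Pi\subset SL_2(\bR)$ takes
the value $1$ on some $z\in H_2(\Pi;\bZ)$. For every $j\geq0$ the spaces
$H^i(\Pi;V_j)$ are finite dimensional, and $H^1(\Pi;V_j)=0$.
\end{proposition}

Put $d=2m$, $L=(\bZ[\frac16]^2)^d$ and $\Pi_d=\Pi\ltimes L$. The group $\Pi_d$
is perfect. Let $Z$ be the plus construction of $B\Pi_d$. It is simply
connected, and its rational cohomology is of finite type. We identify
$\cE=H^*(L;\bQ)$ with the exterior algebra $H^*(T^d\times T^d;\bQ)$, letting
$(x_i,y_i)$ be the coordinates on the $i$-th factor of $L$. Let $C\subset\cE$
be the subalgebra of $\Pi$-invariants. By Proposition~\ref{prop:Pi},
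restriction to $\Pi$ and to $L$ gives an isomorphism
\begin{equation}\label{eq:H2}
H^2(Z;\bQ)=H^2(\Pi;\bQ)\oplus C^2\ .
\end{equation}

For $r\in\bR^d$, let $\Pi_d$ act on $\bR^2$, with $\Pi$ acting linearly and
$(p_1,\ldots,p_d)\in L$ acting as the translation by $\sum r_ip_i$. The
horizontal foliation of the associated flat $\bR^2$-bundle is classified by a
map $B\Pi_d\to X$. Since $X$ is simply connected, this extends to
$f_r\colon Z\to X$. The class $f_r^*e$ is the Euler class of $\Pi$. The class
$f_r^*v$ vanishes on $\Pi$, which fixes the origin. On $L$ it is the product of
the two coordinates of the translation. Hence
\begin{equation}\label{eq:fr}
f_r^*v=\sum_{i,j}r_ir_j\,x_iy_j\in C^2\otimes\bR\ .
\end{equation}

Let $Y=T^d\wedge T^d$. Its rational cohomology is the subalgebra of $\cE$
spanned by $1$ and by the monomials which contain both an $x_i$ and a $y_j$.
This subalgebra contains $C$, because an element invariant under the diagonal
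matrices has the same degree in $x$ as in $y$.

\begin{lemma}\label{lem:rat}
There is a map $\varphi\colon S^2\times Y\to Z_\bQ$ to the rationalization of
$Z$ which, in terms of~\eqref{eq:H2}, induces $(h,c)\mapsto h(z)\sigma+c$ on
$H^2$.
\end{lemma}
\begin{proof}
Let $A^*$ denote rational polynomial differential forms. A homomorphism
$L\to\bQ$ defines a closed $1$-form on the nerve $BL$, with constant
coefficients on each simplex. This gives a $\Pi$-equivariant quasi-isomorphism
of algebras $\cE\to A^*(BL)$. Comparing spectral sequences, we see that
$$
\cA=A^*(B\Pi;\cE)=(A^*(E\Pi)\otimes\cE)^\Pi\lra A^*(E\Pi\times_\Pi BL)
$$
is a quasi-isomorphism. So $\cA$ is a model of $Z$.

Write $\cE=\bigoplus_jV_j\otimes C_j$, with multiplicity spaces $C_j$. These
are modules over $C_0=C$. The forms of degree $p$ on $B\Pi$ make up the
subspace
$$
\cA^p=\bigoplus_jA^p(B\Pi;V_j)\otimes C_j\ .
$$
Choose a complement $A_j'$ to the exact forms in $A^2(B\Pi;V_j)$, and set
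$$
\cA'=C\ \oplus\ \bigoplus_jA_j'\otimes C_j\ \oplus\ \bigoplus_{p\geq3}\cA^p\ .
$$
This is a differential subalgebra of $\cA$. Its inclusion is a
quasi-isomorphism, because $H^0(\Pi;\cE)=C$ and $H^1(\Pi;\cE)=0$. Define
$$
\Psi\colon\cA'\lra H^*(S^2;\bQ)\otimes C\subset H^*(S^2\times Y;\bQ)
$$
by $\Psi(c)=c$ on $C$, by $\Psi(\theta\otimes c)=(\int_z\theta)\,\sigma c$ on
$A_0'\otimes C$, and by zero on the other summands. Here we use a fixed cycle
representing $z$. The map $\Psi$ is $C$-linear. All differentials in $\cA'$
have $p\geq3$, and so do all products of two elements with $p\geq2$. As
$\sigma^2=0$, it follows that $\Psi$ is a map of differential algebras.

The space $Y$ is formal, since its reduced cohomology is represented
multiplicatively by translation invariant forms on $T^d\times T^d$ which vanish
on $T^d\vee T^d$. So $S^2\times Y$ is formal too. By Sullivan's theory
(see~\cite[Section~17]{FHT}), $\Psi$ is induced by a map to $Z_\bQ$.
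\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
By the Hurewicz theorem we may assume that $\varphi$ restricts on
$S^2\times\{*\}$ to a map into $Z\subset Z_\bQ$ representing $z$. The
obstructions to compressing $\varphi$ into $Z$, relative to this sphere, lie in
$$
H^i(S^2\times Y,S^2\times\{*\};\pi_i(Z_\bQ,Z))\ ,
$$
and the coefficients are torsion abelian groups. Let $\mu_N$ be the self-map of
$S^2\times Y$ induced by multiplication by $N$ on the first torus. The integral
homology of the pair is finitely generated and free, and the map induced on it
by $\mu_N$ is divisible by $N$. So any given obstruction class is killed by
some $\mu_N^*$. After finitely many steps we find an $N\geq1$ such that
$\varphi\circ\mu_N$ is homotopic to a map $\psi\colon S^2\times Y\to Z$.

Neither $N$ nor $\psi$ depends on $r$. By~\eqref{eq:fr}, the map
$f_r\circ\psi$ pulls back $v$ to $N\sum r_ir_jx_iy_j$. It pulls back $e$ to
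$\sigma$, also integrally, as there is no torsion. Now take
$r=N^{-1/2}(a_1,\ldots,a_m,b_1,\ldots,b_m)$, and compose with
$$
T^m\times T^m\lra(T^m\times0)\wedge(0\times T^m)\subset Y\ .
$$
The resulting map has all the stated properties.
\end{proof}

\section{Homology classes for surfaces with boundary}\label{s:open}

Let $S$ be a compact connected oriented surface with an area form, of any total
area, and with at most one boundary circle. Let $G(S)$ be the discrete group of
its symplectomorphisms with support in the interior. The foliation of $S$ by
points defines a bundle map $\ell_S\colon TS\to\nu$. Let $\Bun(S)$ be the space
of maps of oriented plane bundles $TS\to\nu$ which agree with $\ell_S$ near
$\partial S$, and let $\Bun_0(S)$ be the component of $\ell_S$. Since
$\overline X$ is simply connected, one can pass between any two components of
$\Bun(S)$ by changing a bundle map on a small disk by an element of
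$\pi_2\overline X=\bR$. The components are distinguished by the integral of
$v$.

By a \emph{family} we mean a smooth oriented $S$-bundle $\pi\colon E\to B$,
trivialized near the boundary, together with a bundle map from its vertical
tangent bundle to $\nu$ which lies in $\Bun_0(S)$ on each fiber. Families are
classified by the homotopy quotient $\cN(S)$ of $\Bun_0(S)$ by the topological
group of diffeomorphisms, or equivalently, by Moser's theorem, of
symplectomorphisms. A foliated bundle with holonomy in $G(S)$ is a family.

\begin{theorem}[McDuff]\label{th:McD}
The map $BG(S)\to\cN(S)$ induces an isomorphism on integral homology.
\end{theorem}

McDuff~\cite{McDuff82} proves this for the homotopy fibers of the two spaces
over the classifying space of the topological group. The form stated here
follows by comparison of Serre spectral sequences, as in
Nariman~\cite[Sections~2.1 and~2.2]{Nariman}.

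A family has an underlying map $f\colon E\to X$. If $S$ has a boundary, extend
$\partial S\to X$ over a disk, and cap off all the fibers with this disk. We get
a bundle $\bar\pi\colon\bar E\to B$ with closed fibers, and a map
$\bar f\colon\bar E\to X$. If $S$ is closed, put $\bar E=E$. The formulae
$$
\beta_n=\bar\pi_*\bar f^*(\hat1\,e+\hat v)^{n+1}\ ,\qquad
e_1=\bar\pi_*\bar f^*e^2
$$
define classes on $\cN(S)$, and so on $G(S)$. For $S=\Sg$ they are the classes
of Section~\ref{s:main}.

\begin{lemma}\label{lem:add}
The classes $\beta_n$ do not depend on the capping disk. If $S_1,\ldots,S_l$
are disjoint subsurfaces of $S$, each with one boundary circle, then $\beta_n$
restricts on $G(S_1)\times\cdots\times G(S_l)$ to the sum of the classes
$\beta_n$ of the factors. The same holds for the rational class $e_1$.
\end{lemma}
\begin{proof}
It suffices to evaluate on closed oriented manifolds $B$ of dimension $2n$. The
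value depends only on $\bar f_*[\bar E]\in H_{2n+2}(X;\bZ)$. For either
assertion, the two homology classes to be compared differ by a cycle of the form
$B\times P\to P\to X$, where $P$ is a closed surface. Such a cycle is
null-homologous because $n\geq1$.
\end{proof}

Next we construct the smooth bundles underlying our families. They are a
variant of the bundles in~\cite{CF} defined by nested bounding pair maps.

\begin{lemma}\label{lem:M}
For each $n\geq0$ there is a smooth oriented bundle $M_n\to T^n$ with closed
fibers of genus $n+1$, containing a trivial disk bundle $T^n\times D$, and there
are maps
$$
\varepsilon\colon M_n\lra S^2\ ,\qquad
\rho=(\rho',\rho'')\colon M_n\lra T^2\times T^n
$$
sending $T^n\times D$ to the base points, such that:
\begin{enumerate}
\item[(a)] $\varepsilon^*\sigma$ is the Euler class of the vertical tangent
bundle;
\item[(b)] $\rho$ has degree $\pm1$;
\item[(c)] for $n\geq1$, the map
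$(\varepsilon,\rho'')\colon M_n\to S^2\times T^n$ has degree $\pm2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P_0,\ldots,P_n$ be copies of $\bR^2/\bZ^2$. The fiber over
$t=(t_1,\ldots,t_n)$ is their connected sum in which, for $1\leq j\leq n$, a
tube $A_j$ joins $(0,0)\in P_{j-1}$ to $(t_j,\frac12)\in P_j$. We identify the
small disks around the moving points by translations, so that each tube sweeps
out a product $T^n\times A_j$. Let $D$ be a small disk around $(0,0)\in P_n$.

Take the first coordinate vector field on each $P_j$. It extends over each
$A_j$, independently of $t$, with two non-degenerate zeros of index $-1$. The
zero set of this vertical vector field consists of $2n$ sections with trivial
normal bundles. The Pontrjagin--Thom collapse for this zero set is a map
$\varepsilon$ satisfying~(a).

Pinch the middle circle of each tube to a point, so that the fiber becomes a
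chain of tori. On this chain define $\rho$ by
\begin{align*}
P_0\ni p&\longmapsto(p\,;t_1,\ldots,t_n)\ ,\\
P_j\ni(s,s')&\longmapsto(0\,;0,\ldots,0,s,t_{j+1},\ldots,t_n)\qquad(j\geq1)\ .
\end{align*}
The formulae agree at the $j$-th node, where they give
$(0\,;0,\ldots,0,t_j,\ldots,t_n)$. The center of $D$ is sent to $0$, and after
a homotopy so is all of $D$. The part swept out by $P_0$ maps with degree
$\pm1$, and the other parts map to tori of smaller dimension. This proves~(b).
Finally, $\rho''$ has degree $1$ on each of the two sections in $A_1$, and
degree $0$ on the sections in the other tubes. This proves~(c).
\end{proof}

\begin{proposition}\label{prop:open}
Let $S$ have genus $n+1\geq2$ and one boundary circle. For every $w\in W_n$
there is a class $z(w)\in H_{2n}(G(S);\bZ)$ with $\beta_n(z(w))=w$. If $n=1$,
it can be chosen with $e_1(z(w))=0$.
\end{proposition}
\begin{proof}
We use two surface bundles $M$ over $B=T^{2n}$, with maps $f\colon M\to X$:
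\begin{align*}
\text{(I)}\qquad&M=M_{n-1}\times T^{n+1}\ ,&
f(p,s)&=F(\varepsilon(p),\rho(p),s)\ ,\\
\text{(II)}\qquad&M=M_n\times T^n\ ,&
f(p,s)&=F(\varepsilon(p),\rho''(p),s)\ .
\end{align*}
Here $F$ is given by Proposition~\ref{prop:F}, with $m=n+1$ in case (I) and
$m=n$ in case (II). The fibers have genus $n$ and $n+1$, respectively. As
$f^*e^2=0$, we have
$$
f^*(\hat1\,e+\hat v)^{n+1}=f^*\hat v^{n+1}+(n+1)\,\hat1\,f^*(e\,\hat v^n)\ .
$$
In case (I) the second term integrates to zero, because it has degree only $n$
in $y_1,\ldots,y_{n+1}$. In case (II) the first term is zero.
By~\eqref{eq:det} and Lemma~\ref{lem:M}, the integrals over $M$ are therefore
\begin{equation}\label{eq:values}
\pm(n+1)!\,\det\bigl(\widehat{a_ib_j}\bigr)_{i,j\leq n+1}\ ,\qquad
\pm2\,(n+1)!\ \hat1\,\det\bigl(\widehat{a_ib_j}\bigr)_{i,j\leq n}\ .
\end{equation}
These elements generate $W_n$ as an abelian group.

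We now make $(M,f)$ into a family. Its fiber $S'$ will be a subsurface of $S$ of
genus $n$ with one boundary circle in case (I), and $S$ itself in case (II). The
vertical tangent bundle of $M$ is isomorphic to $f^*\nu$, since their integral
Euler classes agree. Over $B\times D$ the map $f$ is constant, and both bundles
are trivialized. There the isomorphism is given, up to homotopy, by a map
$B\to SO(2)$. Rotate it on all of $M$ by the inverse of this map. After a
homotopy, we obtain a bundle map to $\nu$ whose restriction to $B\times D$ does
not depend on the point of $B$.

Remove the interior of $D$ from each fiber and attach a collar, obtaining an
$S'$-bundle. As $\overline X$ is simply connected, the bundle map extends over
the collar, independently of the point of $B$, so as to equal $\ell_{S'}$ near
the new boundary. By a change on a disk in the collar we arrange that it lies in
$\Bun_0(S')$ on one fiber, and hence on all fibers. We now have a map
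$B\to\cN(S')$. All changes were made on product pieces, so
$\bar f_*[\bar E]=f_*[M]$, as in the proof of Lemma~\ref{lem:add}.

By Theorem~\ref{th:McD}, the image of $[B]$ comes from $H_{2n}(G(S');\bZ)$. By
Lemma~\ref{lem:add}, $\beta_n$ takes the value~\eqref{eq:values} on its image in
$H_{2n}(G(S);\bZ)$. For $n=1$ the value of $e_1$ is zero, since $f^*e^2=0$. Sums
of these classes give all $w\in W_n$.
\end{proof}

\section{Relations between the characteristic classes}\label{s:rel}

In this section the coefficients are real. We begin with an arbitrary oriented
$\Sg$-bundle $\pi\colon E\to B$. Our starting point is Morita's
relation~\cite{Morita89}:
\begin{equation}\label{eq:Morita}
(\pi_*\zeta^2)^{g+1}=0\qquad
\text{for $\zeta\in H^2(E)$ with $\pi_*\zeta=0$}\ .
\end{equation}
Indeed, $\zeta$ defines a class in $H^1(B;H^1(\Sg))$, and the left-hand side is
a contraction of the $(2g+2)$-nd power of this class. That power has
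coefficients in $\Lambda^{2g+2}_\bR H^1(\Sg)=0$.

The consequences of~\eqref{eq:Morita} which we need are sums over trivalent
graphs. Relations of this type among the $e_i$ are due to
Morita~\cite{Morita03}. The constants $c_l$ below also occur in the relations of
Ionel~\cite{Ionel} and of Faber--Zagier~\cite{PP}. Put
$$
\Phi(J,h)=\sum_{l\geq0}\Phi_l(J)\,h^l
=\frac{J^2}2+\sum_\Gamma\frac{J^{\operatorname{legs}(\Gamma)}\,h^{b_1(\Gamma)}}
{|\Aut\Gamma|}\ .
$$
The sum is over the isomorphism classes of non-empty connected trivalent graphs
in which unpaired half-edges, called legs, are allowed. Automorphisms act on
half-edges. With $r=\sqrt{1-2J}$ we have
\begin{equation}\label{eq:Phi}
\Phi_0'=1-r\ ,\qquad\Phi_1=-\tfrac12\log r\ ,\qquad
\Phi_l=c_l\,r^{3-3l}\quad(l\geq2)\ .
\end{equation}
To see this, note that $c=\Phi_0'$ counts rooted trees, so that $c=J+c^2/2$. A
graph with $b_1=1$ is a circle with rooted trees attached, so that
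$\Phi_1=\sum_{j\geq1}c^j/2j$. A graph with $b_1=l\geq2$ arises from a graph
without legs by attaching a sequence of rooted trees to each of its $3l-3$
edges, and each edge contributes $1/(1-c)$. Counting the pairings of the
half-edges of $2j$ vertices gives
$$
\sum_{l\geq2}c_lh^{l-1}=\log\sum_{j\geq0}\frac{(6j-1)!!}{(2j)!\,6^{2j}}\,h^j
=\tfrac5{24}h+\tfrac5{16}h^2+\cdots\ .
$$
Thus, up to terms of total degree at least four,
\begin{equation}\label{eq:low}
\Phi=\tfrac12J^2+\tfrac12Jh+\tfrac5{24}h^2
+\tfrac16J^3+\tfrac12J^2h+\tfrac58Jh^2+\tfrac5{16}h^3+\cdots\ .
\end{equation}
For $\zeta\in H^2(E)$, let $P_k(\zeta)\in H^{2k}(B)$ be the part of degree $2k$
of $\exp\pi_*\Phi(\zeta,e)$. Square brackets will denote the extraction of
coefficients.

\begin{proposition}\label{prop:rel}
Let $\eta,\xi\in H^2(E)$ satisfy $\pi_*\eta=1$ and $\pi_*\xi=0$. If $b\geq0$ and
$m=3k-g-1-b\geq0$, then
$$
\sum_{i=0}^m(-1)^i\,i!\binom mi\,[\tau^i\lambda^b]\,P_k(\tau\eta+\lambda\xi)=0\ .
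$$
\end{proposition}
\begin{proof}
Put $\zeta=\tau\eta+\lambda\xi$. Let $\pi^n\colon E^n\to B$ be the $n$-fold fiber
product. The pullback of $E$ to $E^n$ has $n$ tautological sections, with dual
classes $\Delta_1,\ldots,\Delta_n$. In $H^2(E^n)$ we have
$$
\Omega_n:=\tfrac12\pi_*\Bigl(\zeta+\sum_it_i\Delta_i\Bigr)^2
=\tfrac12\pi_*\zeta^2+\sum_it_i\zeta_{(i)}+\tfrac12\sum_it_i^2e_{(i)}
+\sum_{i<j}t_it_j\Delta_{ij}\ ,
$$
where $(i)$ indicates pullback from the $i$-th factor, and the $\Delta_{ij}$ are
the diagonal classes. Consider the formal series
$$
\Theta=\sum_{n\geq0}\frac1{n!}\,\pi^n_*\,[t_1^3\cdots t_n^3]\,
\exp\Bigl(s\sum_it_i+\Omega_n\Bigr)\ .
$$
Let $\Theta_{k,b}(\tau,s)$ be the coefficient of $\lambda^b$ in its part of
cohomological degree $2k$. Define a linear functional by
$\cL(\tau^js^l)=(-1)^jj!\,\delta_{jl}$. We compute $\cL(\Theta_{k,b})$ in two
ways.

If a term $\tau^js^l$ of $\Theta_{k,b}$ comes from $\Omega_n^N$, then $N=k+n$ and
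$2N=3n-l+j+b$. For $j=l$ this forces $n=2k-b$ and $N=3k-b\geq g+1$. In particular
$\cL(\Theta_{k,b})$ is a finite sum. Moreover
$\cL(\tau^j\exp(s\sum t_i))=(-\sum t_i)^j$, so applying $\cL$ amounts to
substituting $\tau=-\sum t_i$ in $\Omega_n^N$. After this substitution
$\zeta+\sum t_i\Delta_i$ has degree zero on the fibers. Hence
$\cL(\Theta_{k,b})=0$ by~\eqref{eq:Morita}.

On the other hand, expanding the exponential expresses $\Theta$ as
$\exp(\frac12\pi_*\zeta^2)$ times a sum over all trivalent graphs $\Gamma$,
weighted by $1/|\Aut\Gamma|$. A leg at the vertex $i$ contributes
$s+\zeta_{(i)}$, a loop contributes $e_{(i)}$, and an edge from $i$ to $j$
contributes $\Delta_{ij}$. For a connected graph, the edges of a spanning tree
cut out the small diagonal, and every other edge restricts to $e$ on it. So the
graph contributes $\pi_*\bigl((s+\zeta)^{\operatorname{legs}}e^{b_1}\bigr)$. By
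the exponential formula,
$$
\Theta=\exp\bigl(-s\tau+\pi_*\Phi(s+\zeta,e)\bigr)\ .
$$
Now put $r=\sqrt{1-2s}$ and $c=1-r$. By~\eqref{eq:Phi}, the part of the exponent
of cohomological degree zero is $\tau(c-s)+(g-1)\log r$. For $l+j\geq2$ we have
$$
\Phi_l^{(j)}(s)=r^{\,j-3(l+j-1)}\,\Phi_l^{(j)}(0)\ ,
$$
and $\pi_*(\zeta^je^l)$ has degree $2(l+j-1)$. Therefore
$$
\Theta_{k,b}=\exp(\tau(c-s))\sum_i\tau^i\,r^{\,i-m-2}\,
[\tau^i\lambda^b]P_k(\zeta)\ .
$$
Since $c-s=O(s^2)$, any power series $f(s)$ satisfies
\begin{align*}
\cL\bigl(\tau^i\exp(\tau(c-s))f\bigr)
&=\sum_{j\geq0}(-1)^{i+j}\frac{(i+j)!}{j!}\,[s^{i+j}]\,(c-s)^jf\\
&=(-1)^i\,i!\,\Res_{s=0}\frac{f\,ds}{c^{i+1}}\ .
\end{align*}
We have $ds=r\,dc$. So for $f=r^{\,i-m-2}$ the residue is
$[c^i](1-c)^{i-m-1}=\binom mi$, and the proposition follows.
\end{proof}

\begin{remark}
Take $k=2$, $b=0$ and $\eta=e/(2-2g)$, and write $\kappa_i=(-1)^{i+1}e_i$. The
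proposition gives $\kappa_1^2=\frac{32}3\kappa_2$ for $g=4$ and
$\kappa_1^2=\frac{72}5\kappa_2$ for $g=5$, in agreement with~\cite{Faber}.
\end{remark}

We return to the universal foliated bundle. Here
\begin{equation}\label{eq:Bott}
v^2=0\ ,\qquad e^2v=0\ ,\qquad e^4=0\ .
\end{equation}
This is Bott's argument~\cite{Bott}: both $v$ and $e^2=p_1$ are represented by
forms in the square of the ideal defining the foliation, and the cube of this
ideal is zero. In particular $e_i=0$ for $i\geq3$. By~\eqref{eq:low}
and~\eqref{eq:Bott},
$$
\pi_*\Phi(te+\gamma v,e)=q(t)\,e_1+\gamma\,a(t)\,v_1+p(t)\,e_2\ ,
$$
where
$$
a=\tfrac12+t\ ,\qquad q=\tfrac5{24}+\tfrac12t+\tfrac12t^2\ ,\qquad
p=\tfrac5{16}+\tfrac58t+\tfrac12t^2+\tfrac16t^3\ .
$$
Consequently
\begin{equation}\label{eq:Pk}
P_k(te+\gamma v)=\sum_{b=0}^k\frac{(\gamma\,a(t)\,v_1)^b}{b!}\,Q_{k-b}(t)\ ,
\end{equation}
with
$$
Q_j(t)=\sum_lQ_{j,l}\,t^l
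=\sum_{0\leq i\leq j/2}\frac{q(t)^{j-2i}\,p(t)^i}{(j-2i)!\,i!}\,
e_1^{j-2i}e_2^i\ .
$$

\begin{lemma}\label{lem:span}
The classes $Q_{j,l}$ with $l\leq j/2$ span the space of all polynomials of
degree $2j$ in $e_1$ and $e_2$.
\end{lemma}
\begin{proof}
The logarithmic derivative of $p/q^2$ at $0$ is $2-\frac{24}5\neq0$. So $p/q^2$
is a local coordinate, and the functions $q^j(p/q^2)^i$ with $0\leq i\leq j/2$
have linearly independent jets of order $\lfloor j/2\rfloor$ at $0$.
\end{proof}

Fix $k$. For $0\leq b\leq k$, let $R_b\subset H^{2k}(\Symp^\delta\Sg;\bR)$ be the
span of the monomials $v_1^be_1^ie_2^j$ with $b+i+2j=k$. Let $\Lambda_m$ be the
linear functional on polynomials in $t$ given by
$\Lambda_m(t^i)=i!\binom mi(2g-2)^{-i}$.

\begin{proposition}\label{prop:three}
For $k\geq2$ and $0\leq b\leq k$ the following hold.
\begin{enumerate}
\item[(a)] If $b\geq1$ and $b+l<3k-g-2$, then $v_1^bQ_{k-b,l}=0$.
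\item[(b)] If $l<3k-g$, then $Q_{k,l}\in R_1$.
\item[(c)] If $m=3k-g-1-b\geq0$, then
$v_1^b\,\Lambda_m(a^bQ_{k-b})\in\sum_{b'<b}R_{b'}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:rel} to the pullback of the universal bundle to its
own total space $E$. Let $\eta=\Delta$ be the class of the tautological section,
and let
$$
\xi=te+\gamma v+(2g-2)(t-\gamma)\Delta\qquad(t,\gamma\in\bR)\ .
$$
Let $I$ be the ideal generated by $e$ and $v$ in the subalgebra of $H^*(E)$
generated by $e,v,e_1,v_1,e_2$. For $l\geq1$ we have
$\pi_*(e^iv^j\Delta^l)=e^{i+l-1}v^j$, which lies in $I$ if $i+j+l\geq2$. So
modulo $I$ the class $P_k(\tau\eta+\lambda\xi)$ equals
$P_k(\lambda te+\lambda\gamma v)$, which does not involve $\tau$. Hence all terms
of~\eqref{eq:Pk} of degree less than $3k-g$ in $(t,\gamma)$ have coefficients in
$I$. Since $a(0)\neq0$, this means that
\begin{equation}\label{eq:I}
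v_1^bQ_{k-b,l}\in I\qquad\text{for $b+l<3k-g$}\ .
\end{equation}
By~\eqref{eq:Bott} we have $ev\cdot I=0$. Multiplying~\eqref{eq:I} by $ev$ and
integrating over the fiber gives $v_1^{b+1}Q_{k-b,l}=0$. Replacing $(k,b)$ by
$(k-1,b-1)$, we obtain~(a).

For $\gamma=0$ the class $v$ does not occur. The same argument then shows that
$Q_{k,l}$, for $l<3k-g$, is $e$ times a polynomial in $e,e_1,e_2$. Multiplying by
$v$ and integrating over the fiber gives $(2g-2)Q_{k,l}\in R_1$, which is~(b).

For~(c), apply Proposition~\ref{prop:rel} to the universal bundle itself, with
$\eta=e/(2-2g)$ and $\xi=e+v$. Then $P_k(\tau\eta+\lambda\xi)$ is given
by~\eqref{eq:Pk} with $t=\lambda-\tau/(2g-2)$ and $\gamma=\lambda$. Modulo
$\sum_{b'<b}R_{b'}$, its coefficient of $\tau^i\lambda^b$ is
$$
\frac{(-1)^i}{b!\,(2g-2)^i}\ v_1^b\ [t^i]\,a^bQ_{k-b}\ ,
$$
and~(c) follows.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

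\begin{proof}[Proof of Theorem~\ref{th:main}]
As in~\cite{KM07}, we take products of cycles supported in disjoint subsurfaces.
Let $S$ have genus $3$ and one boundary circle. By~\cite[Theorem~13]{KM07} there
is a class $z_0\in H_2(G(S);\bZ)$ with $e_1(z_0)=d\neq0$. The area of $S$ is
irrelevant here, by rescaling and Moser's theorem. After subtracting a class
given by Proposition~\ref{prop:open} in a subsurface of genus $2$, we may assume
that $\beta_1(z_0)=0$.

Let $k(\mm)=k$ and $g(\mm)\leq g$, and call $|\mm|=\sum_{n\geq0}m_n$ the length
of $\mm$. We can choose $|\mm|$ disjoint subsurfaces of $\Sg$, each with one
boundary circle: first $m_0$ of genus $3$, and then $m_n$ of genus $n+1$ for each
$n\geq1$. On the first $m_0$ we take the class $z_0$. On the others we take
classes $z(w_{n,j})$, for arbitrary $w_{n,1},\ldots,w_{n,m_n}\in W_n$. Their
cross product gives a class $z_\mm\in H_{2k}(\Symp^\delta\Sg;\bZ)$.

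We evaluate a monomial $\beta_{\mm'}$ of degree $2k$ on $z_\mm$. By
Lemma~\ref{lem:add}, the value is a sum over all ways of assigning the factors of
$\beta_{\mm'}$ to the subsurfaces. In a non-zero term, each subsurface receives
factors whose total degree is the degree of its cycle. So the value is zero if
$|\mm'|<|\mm|$. If $|\mm'|=|\mm|$, each subsurface receives exactly one factor.
We have $\beta_1(z_0)=0$ and $e_1(z(w_{1,j}))=0$. Hence the value is zero unless
$\mm'=\mm$, and
$$
\beta_\mm(z_\mm)=d^{m_0}\prod_{n\geq0}m_n!\ \cdot\
\bigotimes_{n\geq1}w_{n,1}\cdots w_{n,m_n}\ .
$$
If $\mm\neq(k,0,\ldots)$, these elements generate $W_\mm$ as an abelian group.
Let $W'$ be the sum of the $W_\mm$ in the theorem with $\mm\neq(k,0,\ldots)$. By
descending induction on the length, $H_{2k}(\Symp^\delta\Sg;\bZ)$ maps onto $W'$.

This proves the theorem if $g<3k$. If $g\geq3k$, there is one more summand, with
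index $(k,0,\ldots)$. This index has maximal length, so the image contains
$(k!\,d^k,0)\in W_{(k,0,\ldots)}\oplus W'$. It follows that the cokernel is
finite. The group $W'$ is divisible, and therefore lies in the image. By
definition the image projects onto $W_{(k,0,\ldots)}$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Theorem~\ref{th:main} for $\mm=(0,k,0,\ldots)$ shows that (a) implies (b), and
clearly (b) implies (c). It remains to prove the last assertion, which shows that
(c) implies (a). The subalgebra in question is generated by $e_1$, $v_1$ and
$e_2$. So we assume $2\leq g\leq2k-1$, and show that $R_b=0$ for $0\leq b\leq k$.
Note that $3k-g\geq k+1$.

By Proposition~\ref{prop:three}(a),
\begin{equation}\label{eq:easy}
v_1^bQ_{k-b,l}=0\qquad\text{for $b\geq1$ and $l\leq k-b-2$}\ .
\end{equation}
For $j\geq3$ we have $\lfloor j/2\rfloor\leq j-2$. So Lemma~\ref{lem:span} gives
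$R_b=0$ for $1\leq b\leq k-3$.

Proposition~\ref{prop:three}(b) and Lemma~\ref{lem:span} give $R_0\subset R_1$.
Hence $R_0=0$ if $k\geq4$. If $k\leq3$, then $g\leq5$. In these genera the
subalgebra generated by the $e_i$ in the rational cohomology of the mapping class
group vanishes above degree $2g-4$, and for $g=5$ it is spanned in degree $6$ by
$e_3$; see~\cite{Looijenga,Faber}. Since $e_3$ vanishes on $\Symp^\delta\Sg$, we
again have $R_0=0$.

At most three values of $b$ remain. We treat them in increasing order, so that
the right-hand side of Proposition~\ref{prop:three}(c) is zero each time. Let
$b=k-2\geq1$. Then~\eqref{eq:easy} and Proposition~\ref{prop:three}(c), with
$m\geq2$, give
\begin{align*}
\tfrac12q(0)^2\,v_1^be_1^2+p(0)\,v_1^be_2&=0\ ,\\
\tfrac12\Lambda_m(a^bq^2)\,v_1^be_1^2+\Lambda_m(a^bp)\,v_1^be_2&=0\ .
\end{align*}
Now
\begin{align*}
q^2/q(0)^2&=1+\tfrac{24}5t+\tfrac{264}{25}t^2+\tfrac{288}{25}t^3
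+\tfrac{144}{25}t^4\ ,\\
p/p(0)&=1+2t+\tfrac85t^2+\tfrac8{15}t^3\ .
\end{align*}
The difference has non-negative coefficients and a positive linear coefficient.
Therefore $\Lambda_m(a^bq^2)/q(0)^2>\Lambda_m(a^bp)/p(0)$. So the two equations
are independent, and $R_{k-2}=0$.

For $b=k-1$ and $b=k$, Proposition~\ref{prop:three}(c) reads
$$
\Lambda_{2k-g}(a^{k-1}q)\,v_1^{k-1}e_1=0\ ,\qquad
\Lambda_{2k-g-1}(a^k)\,v_1^k=0\ .
$$
Both coefficients are positive. Hence $R_{k-1}=R_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
Take $F$ from Proposition~\ref{prop:F} with $m=k+1$, using indices $0,\ldots,k$,
and with $a_0=2g-2$ and $b_0=1$. Choose maps $(h_1,h_2)\colon\Sg\to T^2$ of
degree $1$ and $\varepsilon\colon\Sg\to S^2$ of degree $2-2g$. Define
$$
f\colon\Sg\times T^k\times T^k\lra X\ ,\qquad
f(p,s,t)=F\bigl(\varepsilon(p),(h_1(p),s),(h_2(p),t)\bigr)\ .
$$
Then $f^*\nu$ is isomorphic to the vertical tangent bundle, and $f^*v$ has
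integral $2g-2$ over the fiber. So we have a family over $T^{2k}$. By
Theorem~\ref{th:McD} it determines a class in $H_{2k}(\Symp^\delta\Sg;\bZ)$.

In $f^*(\hat1e+\hat v)$, the term $\hat1e$ cancels the term with $i=j=0$. What is
left is
$$
(2g-2)\sum_{j\geq1}\hat b_j\,x_0y_j+\sum_{i\geq1}\hat a_i\,x_iy_0
+\sum_{i,j\geq1}\widehat{a_ib_j}\,x_iy_j\ .
$$
Squaring and integrating over $\Sg$, we find
$\beta_1=\pm(4g-4)\sum_{i,j\geq1}\hat a_i\hat b_j\,x_iy_j$. So
$\tilde\al^{(k)}$ takes the value $\pm k!\,(4g-4)^k\det(\hat a_i\hat b_j)$ on our
class. The numerical factor can be absorbed into $a_1$.

As in Lemma~\ref{lem:W}, these determinants span a space with the dimension of
the continuum. The homology cannot be larger, since the group has the cardinality
of the continuum.
\end{proof}

\section{Further discussion}\label{s:misc}

We first compare $W_n$ with the set of all values of $\beta_n$. Let
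$K_n\supset D_n$ be the kernel of the contraction~\eqref{eq:contr}. We have
$\partial(\hat v^n)=\binom n2v^2\otimes\hat v^{n-2}=0$. Moreover,
by~\eqref{eq:Bott},
$$
\beta_n=\pi_*(\hat v^{n+1})+(n+1)\,\hat1\,\pi_*(e\,\hat v^n)+\hat1^{\,n+1}e_n\ .
$$
So $\beta_n$ takes its values in $K_{n+1}\oplus\hat1K_n$, except possibly for the
term $\hat1^3e_2$ when $n=2$.

For a number field $\mathbb F\subset\bR$ we have $K_n\cap S^n\mathbb F\subset D_n$.
Indeed, $\mathbb F\otimes\bC$ has a basis of orthogonal idempotents. The
complexified kernel is spanned by the square-free monomials in this basis, and
these are determinants of diagonal matrices of the required form. Together with
the proof of Lemma~\ref{lem:W} and Proposition~\ref{prop:open}, this shows that
for $n\neq2$ and $g\geq n+1$ an element of $S^{n+1}\mathbb F$ is a value of
$\beta_n$ if and only if it lies in $W_n$. We do not know the answer for
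transcendental values.

\begin{problem}
For $n\geq3$, does every value of $\beta_n$ lie in $W_n$?
\end{problem}

Next we consider the genus needed for the powers of $e_1$. Let $2k\leq g<3k$ and
$k\geq2$. By Theorem~\ref{th:main}, the $g-2k+1$ classes $e_1^i\al^{k-i}$ with
$i\leq g-2k$ are linearly independent. On the other hand,
Proposition~\ref{prop:three}(c) and induction on $b$ show that $v_1^be_1^{k-b}$
is a multiple of $e_2$ for all $b<3k-g$. So if $e_2$ vanishes in
$H^4(\Symp^\delta\Sg;\bR)$, then the polynomials of degree $2k$ in $e_1$ and
$\al$ span a space of dimension exactly $g-2k+1$. In other words, adding any
further summand of~\eqref{eq:KM} to Theorem~\ref{th:main} in this range would
prove that $e_2\neq0$. Whether $e_2$ vanishes is a known open question,
see~\cite{Nariman}, and we do not settle it. Our cycles cannot detect $e_2$,
because $e^3$ vanishes on the total spaces of the corresponding bundles.

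Finally, Theorem~\ref{th:all} shows that a class can remain non-zero in genera
where it is no longer surjective.

\begin{problem}
Determine the image of $\tilde\al^{(k)}$ for $g<2k$. For $n\geq2$, find the
smallest genus in which $\beta_n$ is independent of the products of $e_1$ and the
$\beta_j$ with $j<n$.
\end{problem}

\section*{Appendix: Proof of Proposition~\ref{prop:Pi}}

The statements are classical, but short proofs are available for most of them.
The finite dimensionality holds because the $S$-arithmetic group $\Pi$ has a
subgroup of finite index with a finite classifying space~\cite{BS}.

Since $\bZ[\frac16]$ is Euclidean, $\Pi$ is generated by the upper and lower
elementary matrices $u_\pm(s)$. Let $\widetilde\Pi$ be the preimage of $\Pi$ in
the universal cover of $SL_2(\bR)$, and let $\tilde u_\pm$ be the lifted
one-parameter subgroups. The kernel $\bZ$ of $\widetilde\Pi\to\Pi$ is generated by
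$(\tilde u_+(1)\tilde u_-(-1)\tilde u_+(1))^4$, see~\cite[\S10]{Milnor}. So the
$\tilde u_\pm(s)$ generate $\widetilde\Pi$. Let
$\delta=\operatorname{diag}(2,\frac12)$. A lift of $\delta^{\pm1}$ conjugates
$\tilde u_\pm(s)$ to $\tilde u_\pm(4s)$, so $\tilde u_\pm(3s)$ is a commutator. As
$3$ is invertible, $\widetilde\Pi$ and $\Pi$ are perfect. In the exact sequence
$$
H_2(\Pi;\bZ)\lra\bZ\lra H_1(\widetilde\Pi;\bZ)=0
$$
the first map is, up to sign, evaluation of the Euler class. This gives the
class~$z$.

Since $\Pi$ is perfect, $H^1(\Pi;V_0)=0$. Let $j>0$. Let $B_1\subset\Pi$ be the
group of upper triangular matrices, and $U\cong\bZ[\frac16]$ its unipotent
subgroup. The spaces $H^0(U;V_j)$ and $H^1(U;V_j)$ are one-dimensional, and
$\delta$ acts on them by $2^j$ and $2^{-j-2}$. As $B_1/U$ is abelian, the
Hochschild--Serre spectral sequence gives $H^0(B_1;V_j)=H^1(B_1;V_j)=0$.

Let $\epsilon_1,\epsilon_2$ be the standard basis of $\bQ^2$, and put
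$\epsilon_3=-\epsilon_1-\epsilon_2$. An element $\gamma\in SL_2(\bZ)$ permutes
these three vectors cyclically. Let $B_i\subset\Pi$ be the stabilizer of the line
$\bQ\epsilon_i$. A crossed homomorphism $\Pi\to V_j$ defines an affine action on
$V_j$. By the above, each $B_i$ has a unique fixed point $p_i$, and $\gamma$
permutes the $p_i$ cyclically. The vector $p_1-p_2$ is invariant under $\delta$.
So it is zero if $j$ is odd, and it equals $\lambda(\epsilon_1\epsilon_2)^{j/2}$
for some $\lambda\in\bQ$ if $j$ is even. In the second case, adding its images
under $\gamma$ and $\gamma^2$ gives
$$
\lambda\bigl((\epsilon_1\epsilon_2)^{j/2}+(\epsilon_2\epsilon_3)^{j/2}
+(\epsilon_3\epsilon_1)^{j/2}\bigr)=0\ .
$$
Reducing modulo $\epsilon_3$, we see that $\lambda=0$. Thus $p_1=p_2$ is fixed by
$B_1$ and $B_2$, which generate $\Pi$. So the crossed homomorphism is a
coboundary. \qed

\end{document}
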